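\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,{\rm d}}

\title[Magnitudes of odd-dimensional balls]{On the Magnitudes of Odd-Dimensional Balls: a One-Dimensional Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barcel\'o and Carbery proved that the magnitude of an odd-dimensional Euclidean ball is a rational function of its radius with rational coefficients, and evaluated it in low dimensions. We give a short proof of their theorem. Using Plancherel's theorem and an integration by parts on the line, we show that the magnitude is the minimum of an explicit quadratic form over a finite-dimensional family of polynomials. No partial differential equations or special functions are needed. The same formula proves a conjecture of Willerton on the derivative of the magnitude.
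\end{abstract}

\maketitle

\section{Introduction}

\noindent
Magnitude is a measure of the size of a metric space, defined by Leinster \cite{Lein} in analogy with the Euler characteristic of a category. It is hard to compute. The first convex sets of dimension greater than one whose magnitudes were found exactly were the odd-dimensional balls, in the work of Barcel\'o and Carbery \cite{BC}. Our purpose is to obtain their theorem by an elementary argument. We first recall the definitions and describe the existing proofs.

\subsection{Magnitude and the extremal energy.}
For a finite set $A\subseteq\R^n$ there is a unique $w:A\to\R$ such that $\sum_{y\in A}e^{-|x-y|}w(y)=1$ for every $x\in A$, and the magnitude of $A$ is $|A|=\sum_{y\in A}w(y)$. The magnitude $|X|$ of a compact set $X\subseteq\R^n$ is the supremum of the magnitudes of its finite subsets \cite{Meckes13}.

We work with real-valued functions, and put
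\[
\widehat f(\xi)=\int_{\R^n}f(x)e^{-2\pi i x\cdot\xi}\dd x,
\qquad
\|f\|_{H^m(\R^n)}^2=\int_{\R^n}|\widehat f(\xi)|^2(1+4\pi^2|\xi|^2)^m\dd\xi .
\]
With $\omega_n$ the volume of the unit ball, the \emph{energy} of $f\in H^{(n+1)/2}(\R^n)$ is
\[
\E(f)=\frac1{n!\,\omega_n}\|f\|^2_{H^{(n+1)/2}(\R^n)} .
\]
Meckes \cite{Meckes15} showed that $|X|$ is the least energy of a function equal to $1$ on $X$. The minimiser is called the \emph{potential function} of $X$. As in \cite{BC}, this is our point of departure. Its short proof is included as Lemma \ref{meckes} below.

\subsection{What is known about the magnitudes of balls.}
Let $n=2p+1$, and let $B_R$ be the closed ball of radius $R>0$ about the origin in $\R^n$. We know of three proofs that $|B_R|$ is rational in $R$.

Barcel\'o and Carbery \cite{BC} characterise the potential function as the unique solution of an exterior boundary value problem for $(I-\Delta)^{p+1}$. They use trace theory and elliptic regularity to express its energy by boundary integrals. They then find the decaying radial solutions in terms of Bessel polynomials, and fit $p+1$ boundary conditions.

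Willerton \cite{WillPot} gives the shortest of the three arguments. He streamlines the solution of the differential equation, and replaces the boundary integrals by a theorem of Leinster and Meckes \cite{LM} together with a formula for integrals of Bessel polynomials. The boundary value problem, the classification of its radial solutions and the fitting of boundary conditions are still required.

In \cite{WillHankel} Willerton instead constructs a weight distribution on the ball, by means of an integral identity for modified spherical Bessel functions. This longer argument gives more, namely a formula for $|B_R|$ in terms of Hankel determinants of order $p+1$ and a combinatorial description of their coefficients.

\subsection{Main results.}
Write $D={\rm d}/{\rm d}t$ and
\[
c_p=4^{-p}\binom{2p}{p},\qquad L_k=(D+1)^k(D-1)^{p-k}\quad(0\le k\le p).
\]
Let $\mathcal P$ be the set of real polynomials of the form
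\[
P(t)=\frac{t^p}{p!}+a_1t^{p-2}+a_2t^{p-4}+\cdots,
\]
and for any real polynomial $P$ put
\[
Q_R(P)=\int_0^R\big((D+1)^{p+1}P(t)\big)^2\dd t+\sum_{k=0}^p\big(L_kP(0)\big)^2 .
\]

\begin{theorem}\label{formula}
For $n=2p+1$ and $R>0$ we have
\[
|B_R|=c_p\min_{P\in\mathcal P}Q_R(P).
\]
\end{theorem}

The coefficients of the quadratic form $Q_R$ are polynomials in $R$, so the theorem of Barcel\'o and Carbery follows by linear algebra.

\begin{theorem}[{\cite[Theorem 4]{BC}}]\label{rat}
In every odd dimension $n=2p+1$, the magnitude $|B_R|$ is a rational function of $R>0$ with rational coefficients. The numerator and denominator may be taken to have degrees $(p+1)(p+2)/2$ and $p(p-1)/2$ respectively.
\end{theorem}

The statement about degrees was first proved in \cite{WillHankel}. In dimension three $\mathcal P$ has a single element, and in dimension five it has one free parameter. This gives the two evaluations of \cite{BC} which, respectively, confirm the convex magnitude conjecture of Leinster and Willerton \cite{LeWi} for three-dimensional balls and refute it in general.

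\begin{theorem}[{\cite[Theorems 2 and 3]{BC}}]\label{low}
In $\R^3$ we have $|B_R|=R^3/3!+R^2+2R+1$, and in $\R^5$ we have\footnote{In the July 2016 version of \cite{BC}, whose numbering we use, the term $216R$ is missing from the statement of Theorem 3. It is present in the formula derived there in Section 9.}
\[
|B_R|=\frac{R^5}{5!}+\frac{3R^5+27R^4+105R^3+216R^2+216R+72}{24(R+3)} .
\]
\end{theorem}

Since $R$ enters $Q_R$ only as a limit of integration, the derivative of $|B_R|$ is a constant times a square. This leads to the following identity, conjectured by Willerton \cite{WillPot}, of which we know no earlier proof.

\begin{theorem}\label{deriv}
Let $n=2p+1$ and let $h(|x|)$ be the potential function of $B_R$. Then
\[
\frac{{\rm d}}{{\rm d}R}|B_R|=\frac{R^{n-1}}{(n-1)!}\,\big(h^{(p+1)}(R+)\big)^2 .
\]
\end{theorem}

Both tools in the proof of Theorem \ref{formula} are classical. The first is the representation of a function as an average of plane waves, which is especially simple in odd dimensions; see \cite{John}, and \cite{CL} for a recent use on the exterior of a ball. The second is the expression of a Sobolev norm on an interval as the integral of one square plus a quadratic form at an endpoint. Such expressions come from the theory of autoregressive processes \cite{Parzen,Hajek}, and the cases of low order are listed in \cite[Appendix B]{HDS}. We prove what we need of each. What appears to be new is that together they compute the magnitude of a ball.

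\subsection{Structure of the paper.}
Section \ref{sec:prelim} recalls the result of Meckes. Sections \ref{sec:red} and \ref{sec:line} contain the whole proof of Theorems \ref{formula} and \ref{rat}, and Section \ref{sec:imp} treats dimensions $1$, $3$, $5$ and $7$, giving Theorem \ref{low}.

The rest is supplementary. Section \ref{sec:deriv} proves Theorem \ref{deriv}. Section \ref{sec:general} gives brief proofs of the asymptotic and boundary formulae of \cite{BC}, and Section \ref{sec:final} contains two remarks.

\section{Preliminaries on the extremal energy}\label{sec:prelim}

\noindent
In this section $n$ is arbitrary. If $f\in H^{(n+1)/2}(\R^n)$, then $\|\widehat f\|_1\le C\,\E(f)^{1/2}$ by Cauchy--Schwarz. So $f$ is continuous, and convergence in energy implies uniform convergence. We use the standard fact \cite[Chapter III]{Stein} that the Fourier transform of $e^{-|x|}$ is $n!\,\omega_n(1+4\pi^2|\xi|^2)^{-(n+1)/2}$.

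\begin{lemma}[Meckes \cite{Meckes15}]\label{meckes}
For nonempty compact $X\subseteq\R^n$,
\[
|X|=\min\{\E(f)\,:\,f\in H^{(n+1)/2}(\R^n),\ f=1\text{ on }X\},
\]
and the minimiser is unique. In particular it is radial when $X=B_R$.
\end{lemma}

\begin{proof}
Let $\E(\cdot,\cdot)$ be the inner product belonging to $\E$, and let $k_y(x)=e^{-|x-y|}$. Fourier inversion gives $\E(f,k_y)=f(y)$. For finite $A\subseteq X$, the matrix $(e^{-|x-y|})_{x,y\in A}$ is therefore the Gram matrix of linearly independent vectors, so $w$ exists and is unique. The function $f_A=\sum_{y\in A}w(y)k_y$ equals $1$ on $A$. Every $f$ which equals $1$ on $A$, including $f_A$, satisfies $\E(f,f_A)=|A|$, and hence
\begin{equation}\label{pyth}
\E(f-f_A)=\E(f)-|A| .
\end{equation}
Thus $|X|\le\E(f)<\infty$ whenever $f=1$ on $X$. Now take finite sets $A_1\subseteq A_2\subseteq\cdots$ with dense union in $X$. By \eqref{pyth}, $\E(f_{A_j}-f_{A_i})=|A_j|-|A_i|$ for $i\le j$, so $(f_{A_j})$ is a Cauchy sequence. Its limit equals $1$ on $X$ and has energy at most $|X|$. Uniqueness follows from the strict convexity of $\E$.
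\end{proof}

\section{Reduction to one dimension}\label{sec:red}

\noindent
Until the end of Section \ref{sec:deriv} we take $n=2p+1$. Let $\sigma$ be the rotation-invariant probability measure on $\mathbb S^{n-1}$, and let
\[
V=\{u\in H^{p+1}(\R)\,:\,u(-t)=(-1)^pu(t)\}.
\]
The members of $V$ have $p$ continuous derivatives.

\begin{lemma}\label{plane}
The formula
\begin{equation}\label{waves}
f(x)=\int_{\mathbb S^{n-1}}u^{(p)}(x\cdot\theta)\dd\sigma(\theta)
\end{equation}
defines a bijection $u\mapsto f$ from $V$ onto the radial functions in $H^{p+1}(\R^n)$. Moreover
\begin{enumerate}
\item[(i)] $\E(f)=\frac12c_p\|u\|^2_{H^{p+1}(\R)}$;
\item[(ii)] $f=1$ on $B_R$ if and only if $u$ agrees on $[-R,R]$ with a member of $\mathcal P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=n\omega_n/2$. Since $|s|^{n-1}=s^{2p}$, polar coordinates may be written as
\begin{equation}\label{polar}
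\int_{\R^n}F(\xi)\dd\xi=\lambda\int_{\mathbb S^{n-1}}\int_\R F(s\theta)\,s^{2p}\dd s\dd\sigma(\theta).
\end{equation}
Let $\phi$ range over the real even functions on $\R$ for which
\[
N=\int_\R\phi(s)^2s^{2p}(1+4\pi^2s^2)^{p+1}\dd s
\]
is finite, and define $f$ and $u$ by
\[
\widehat f(\xi)=\phi(|\xi|),\qquad \widehat u(s)=\lambda(2\pi i)^{-p}s^p\phi(s).
\]
Then $\|f\|^2_{H^{p+1}(\R^n)}=\lambda N$ and $\|u\|^2_{H^{p+1}(\R)}=\lambda^2(2\pi)^{-2p}N$. So each radial $f\in H^{p+1}(\R^n)$, and each $u\in V$, arises from exactly one $\phi$. The Fourier transform of $u^{(p)}$ is the integrable function $\lambda s^{2p}\phi(s)$, so \eqref{polar} with $F(\xi)=\widehat f(\xi)e^{2\pi ix\cdot\xi}$ is precisely \eqref{waves}. Since $n!\,\omega_n=2\,p!\,(4\pi)^p$ and $\lambda=p!\,(4\pi)^p/(2p)!$, the constant in (i) is
\[
\frac{(2\pi)^{2p}}{\lambda\,n!\,\omega_n}=\frac{(2p)!}{2\cdot4^p\,(p!)^2}=\frac{c_p}2 .
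\]

By the parity of $u$, assertion (ii) says that $f=1$ on $B_R$ if and only if the even continuous function $g=u^{(p)}-1$ vanishes on $[0,R]$. This is clear if $p=0$, when $f=u$. If $p\ge1$, a coordinate of $\theta$ has density proportional to $(1-\tau^2)^{p-1}$ on $[-1,1]$. So for $|x|=r>0$,
\begin{equation}\label{abel}
r^{2p-1}\big(f(x)-1\big)=\kappa_p\int_0^rg(t)(r^2-t^2)^{p-1}\dd t,
\end{equation}
where $1/\kappa_p=\int_0^1(1-\tau^2)^{p-1}\dd\tau$. Thus $g=0$ on $[0,R]$ implies $f=1$ on $B_R$. The converse holds because $p$ applications of $r^{-1}\,{\rm d}/{\rm d}r$ turn the integral in \eqref{abel} into $2^{p-1}(p-1)!\,g(r)/r$.
\end{proof}

\section{A formula for the energy on the line}\label{sec:line}

\begin{lemma}\label{squares}
For $u\in V$ we have
\[
\tfrac12\|u\|^2_{H^{p+1}(\R)}=\int_0^\infty\big((D+1)^{p+1}u\big)^2+\sum_{k=0}^p\big(L_ku(0)\big)^2 .
\]
\end{lemma}

\begin{proof}
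Call the integral on the right $I$, and put
\[
I_k=\int_{-\infty}^0\big((D+1)^k(D-1)^{p+1-k}u\big)^2\qquad(0\le k\le p+1).
\]
Since $|2\pi is+1|^2=1+4\pi^2s^2$, Plancherel's theorem gives $\|u\|^2_{H^{p+1}(\R)}=I+I_{p+1}$. The parity of $u$ gives $I_0=I$. Finally, for $0\le k\le p$ the function $v=L_ku$ lies in $H^1(\R)$, and
\[
I_{k+1}-I_k=\int_{-\infty}^0\big((v'+v)^2-(v'-v)^2\big)=4\int_{-\infty}^0vv'=2v(0)^2 .
\]
Summing over $k$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}
By Lemmas \ref{meckes} and \ref{plane}, $|B_R|/c_p$ is the minimum of $\frac12\|u\|^2_{H^{p+1}(\R)}$ over those $u\in V$ which agree on $[-R,R]$ with some $P\in\mathcal P$. For such $u$, Lemma \ref{squares} reads
\[
\tfrac12\|u\|^2_{H^{p+1}(\R)}=Q_R(P)+\int_R^\infty\big((D+1)^{p+1}u\big)^2 .
\]
It remains to see that, for each $P\in\mathcal P$, the last integral can be made zero. Let $T$ be the Taylor polynomial of order $p$ of $e^tP(t)$ at $t=R$. Put
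\begin{equation}\label{ext}
u(t)=P(t)\quad(0\le t\le R),\qquad u(t)=e^{-t}T(t)\quad(t\ge R),
\end{equation}
and extend $u$ to $\R$ by parity. Then $u=P$ on $[-R,R]$. Also $u$ is $C^p$ and piecewise smooth, and it decays exponentially together with its derivatives, so $u\in V$. For $t>R$ we have $(D+1)^{p+1}u=e^{-t}T^{(p+1)}=0$. \qed

\subsection{Proof of Theorem \ref{rat}}
The operator $(D+1)^{p+1}$ preserves the leading term of a polynomial, so $Q_R$ is positive definite for every $R>0$. Let $G_{ij}(R)$ be the inner product of $t^i$ and $t^j$ with respect to $Q_R$. By the definition of $Q_R$ it is a polynomial in $R$ with rational coefficients. Let $J$ be the set of nonnegative integers among $p,p-2,p-4,\dots$, and let $J'=J\setminus\{p\}$. The minimum in Theorem \ref{formula} is the squared distance from $t^p/p!$ to the span of $\{t^j:j\in J'\}$. By Gram's formula for this distance,
\begin{equation}\label{gram}
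|B_R|=\frac{c_p}{(p!)^2}\,\frac{\det\big(G_{ij}(R)\big)_{i,j\in J}}{\det\big(G_{ij}(R)\big)_{i,j\in J'}},
\end{equation}
where an empty determinant is $1$. This proves rationality.

For the degrees, note that $G_{ij}(R)$ has leading term $R^{i+j+1}\int_0^1t^{i+j}\dd t$, and that the matrix $\big(\int_0^1t^{i+j}\dd t\big)$ is positive definite. So the two determinants have degrees $\sum_{j\in J}(2j+1)=(p+1)(p+2)/2$ and $\sum_{j\in J'}(2j+1)=p(p-1)/2$. \qed

\section{Implementation of the formula}\label{sec:imp}

\subsection{Case $n=1$.}
Here $c_0=1$ and $P=1$, so $|B_R|=R+1$.

\subsection{Case $n=3$.}
Here $c_1=1/2$, $P=t$ and $L_0P(0)=L_1P(0)=1$, so
\[
|B_R|=\frac12\left(\int_0^R(t+2)^2\dd t+2\right)=\frac{R^3}{3!}+R^2+2R+1 .
\]

\subsection{Case $n=5$.}
Here $c_2=3/8$ and $P=t^2/2+a$, so
\[
Q_R(P)=\int_0^R\big(\tfrac12t^2+3t+3+a\big)^2\dd t+2(1+a)^2+(1-a)^2 .
\]
This equals $\alpha a^2+2\beta a+\gamma$, where
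\begin{align*}
\alpha&=R+3,\\
\beta&=\tfrac16R^3+\tfrac32R^2+3R+1,\\
\gamma&=\tfrac1{20}R^5+\tfrac34R^4+4R^3+9R^2+9R+3 .
\end{align*}
The minimum over $a$ is $\gamma-\beta^2/\alpha$, and hence
\[
|B_R|=\frac{R^6+18R^5+135R^4+525R^3+1080R^2+1080R+360}{5!\,(R+3)} .
\]
Separating the term $R^5/5!$ completes the proof of Theorem \ref{low}. The numerator equals $-45$ at $R=-3$, so $|B_R|$ is not a polynomial, contrary to the convex magnitude conjecture.

\subsection{Case $n=7$.}
Here $c_3=5/16$ and $P=t^3/6+at$, so there is still only one parameter:
\[
Q_R(P)=\int_0^R\big(\tfrac16t^3+2t^2+6t+4+a(t+4)\big)^2\dd t+2(1+3a)^2+2(1-a)^2 .
\]
In the notation of the previous case,
\begin{align*}
\alpha&=\tfrac13R^3+4R^2+16R+20,\\
\beta&=\tfrac1{30}R^5+\tfrac23R^4+\tfrac{14}3R^3+14R^2+16R+4,\\
\gamma&=\tfrac1{252}R^7+\tfrac19R^6+\tfrac65R^5+\tfrac{19}3R^4+\tfrac{52}3R^3+24R^2+16R+4 .
\end{align*}
Therefore $7!\,(R^3+12R^2+48R+60)\,|B_R|$ equals
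\begin{multline*}
R^{10}+40R^9+720R^8+7620R^7+52080R^6+238140R^5\\
+730800R^4+1467900R^3+1814400R^2+1209600R+302400,
\end{multline*}
in agreement with \cite[Section 9]{BC}.

\section{The derivative of the magnitude}\label{sec:deriv}

\noindent
We prove Theorem \ref{deriv}. Fix $R$, let $P\in\mathcal P$ minimise $Q_R$, and put $b=(D+1)^{p+1}P(R)$. By Theorems \ref{formula} and \ref{rat}, the function $S\mapsto c_pQ_S(P)-|B_S|$ is nonnegative and differentiable, and it vanishes at $S=R$. Its derivative vanishes there too, so
\begin{equation}\label{envelope}
\frac{{\rm d}}{{\rm d}R}|B_R|=c_pb^2 .
\end{equation}
Write $M=1\cdot3\cdots(2p-1)$, so that $c_p=M^2/(2p)!$. It suffices to show that
\begin{equation}\label{jump}
h^{(p+1)}(R+)=-bMR^{-p}.
\end{equation}

The potential function corresponds under Lemma \ref{plane} to the function $u$ of \eqref{ext}. At $t=R$ the function $(D+1)^{p+1}u$ jumps from $b$ to $0$, while $u,\dots,u^{(p)}$ are continuous and $u^{(p+1)}(R-)=0$. Hence $u^{(p+1)}(R+)=-b$, which is \eqref{jump} when $p=0$.

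Let $p\ge1$. The function $g=u^{(p)}-1$ vanishes on $[0,R]$ and is smooth on $[R,\infty)$, with $g(t)=-b(t-R)+O((t-R)^2)$. By \eqref{abel}, $h$ is smooth on $[R,\infty)$. Since $\kappa_p=M/(2^{p-1}(p-1)!)$, as $r\downarrow R$ we have
\begin{align*}
h(r)-1&=-b\,\kappa_pR^{1-2p}(2R)^{p-1}\int_R^r(t-R)(r-t)^{p-1}\dd t+O\big((r-R)^{p+2}\big)\\
&=-bMR^{-p}\,\frac{(r-R)^{p+1}}{(p+1)!}+O\big((r-R)^{p+2}\big).
\end{align*}
This gives \eqref{jump}. \qed

\section{Results for more general compact sets}\label{sec:general}

\noindent
Two further theorems are proved in \cite{BC}. Neither was needed above, but we include them for completeness. Here $n$ is again arbitrary.

\subsection{Asymptotics.}
In the next proof the comparison with balls and the dilation argument are taken from \cite{BC}. Only the estimate for small balls is different.

\begin{proposition}[{\cite[Theorem 1]{BC}}]
If $X\subseteq\R^n$ is compact and nonempty, then $|RX|\to1$ as $R\to0$, and $R^{-n}|RX|\to{\rm Vol}(X)/(n!\,\omega_n)$ as $R\to\infty$.
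\end{proposition}

\begin{proof}
The set $X$ contains a point and embeds isometrically in an odd-dimensional ball. For the first limit it is therefore enough to show that $|B_R|\le1+O(R)$ in dimension $2p+1$. Let $u\in V$ correspond to $f(x)=e^{-|x|}$, which has energy $1$. Since $u^{(p)}(0)=f(0)=1$, the Taylor polynomial $P$ of order $p$ of $u$ at $0$ lies in $\mathcal P$. Lemmas \ref{plane} and \ref{squares} give $c_p\sum_k(L_kP(0))^2\le1$, and so $|B_R|\le c_pQ_R(P)\le1+O(R)$.

For the second limit, let $f\in C_c^\infty(\R^n)$ equal $1$ on $X$. The Sobolev norm dominates the $L^2$ norm, and $f(\cdot/R)=1$ on $RX$, so Lemma \ref{meckes} gives
\[
{\rm Vol}(X)\le n!\,\omega_nR^{-n}|RX|\le\int_{\R^n}|\widehat f(\xi)|^2\big(1+4\pi^2|\xi|^2/R^2\big)^{(n+1)/2}\dd\xi .
\]
The right side tends to $\|f\|_2^2$. This is arbitrarily close to ${\rm Vol}(X)$ if $0\le f\le1$ and $f$ is supported near enough to $X$.
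\end{proof}

\subsection{The boundary formula.}
Let $K\subseteq\R^n$ be compact and convex with nonempty interior. Let $K_r$ be smoothly bounded compact neighbourhoods of $K$ which decrease to $K$ as $r\downarrow0$, and let $\nu$ be the outward normal. We state the formula with the limit applied to the whole sum, which is the form in which it is derived in \cite{BC}.

\begin{proposition}[{\cite[Theorem 5]{BC}}]
Let $m\ge1$ be an integer, let $h,H\in H^m(\R^n)$ both equal $1$ on $K$, and suppose that $(I-\Delta)^mh=0$ weakly off $K$. Put $F_j(r)=\int_{\partial K_r}\partial_\nu\Delta^{j-1}h\dd S$. Then
\[
\langle H,h\rangle_{H^m}={\rm Vol}(K)+\lim_{r\downarrow0}\sum_{m/2<j\le m}(-1)^j\binom mjF_j(r).
\]
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near $K_r$. Dilating about an interior point of $K$, truncating and mollifying, we see that $H-\chi$ is an $H^m$-limit of functions in $C_c^\infty(\R^n\setminus K)$. So it is orthogonal to $h$, and $\langle H,h\rangle_{H^m}=\int h\,(I-\Delta)^m\chi$. By elliptic regularity $h$ is smooth off $K$. Since $\Delta\chi$ is supported off $K_r$, Green's formula gives, for $j\ge1$,
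\begin{equation}\label{green}
\int_{\R^n}h\,\Delta^j\chi=\int_{\R^n\setminus K_r}(\Delta^{j-1}h)\,\Delta\chi=\int_{\R^n\setminus K_r}\chi\,\Delta^jh+F_j(r).
\end{equation}
Summing and using the equation for $h$, we obtain
\[
\langle H,h\rangle_{H^m}=\int_{K_r}h+\sum_{j=1}^m(-1)^j\binom mjF_j(r).
\]
The first term tends to ${\rm Vol}(K)$. If $2j\le m$, then $\Delta^jh\in L^2$ and the left side of \eqref{green} equals $\int_{\R^n}\chi\,\Delta^jh$. In that case $F_j(r)=\int_{K_r}\Delta^jh\to\int_K\Delta^jh=0$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

\noindent
1. The proof uses the oddness of $n$ through the factorisation
\[
|s|^{n-1}(1+4\pi^2s^2)^{(n+1)/2}=\big|s^p(2\pi is+1)^{p+1}\big|^2 .
\]
Lemma \ref{plane} accounts for the factor $s^p$, and Lemma \ref{squares} for the other. In even dimensions the left side is not a polynomial, and the argument does not apply.

\medskip
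\noindent
2. The determinants in \eqref{gram} have orders $\lfloor p/2\rfloor+1$ and $\lfloor p/2\rfloor$, about half the order of those in \cite{WillHankel}. We have not rederived the Hankel form of that paper, or its theorem that the numerator and denominator have positive coefficients. It would be interesting to deduce this positivity directly from \eqref{gram}.

\begin{thebibliography}{99}

\bibitem{BC} J. A. Barcel\'o and A. Carbery, \emph{On the magnitudes of compact sets in Euclidean spaces}, Amer. J. Math. \textbf{140} (2018), 449--494; arXiv:1507.02502.

\bibitem{CL} R. C\^ote and C. Laurent, \emph{Concentration close to the cone for linear waves}, arXiv:2109.08434.

\bibitem{Hajek} J. H\'ajek, \emph{On linear statistical problems in stochastic processes}, Czechoslovak Math. J. \textbf{12} (1962), 404--444.

\bibitem{HDS} J. Hensman, N. Durrande and A. Solin, \emph{Variational Fourier features for Gaussian processes}, J. Mach. Learn. Res. \textbf{18} (2018); arXiv:1611.06740.

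\bibitem{John} F. John, \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience, 1955.

\bibitem{Lein} T. Leinster, \emph{The magnitude of metric spaces}, Doc. Math. \textbf{18} (2013), 857--905.

\bibitem{LM} T. Leinster and M. W. Meckes, \emph{The magnitude of a metric space: from category theory to geometric measure theory}, in Measure Theory in Non-Smooth Spaces, De Gruyter, 2017.

\bibitem{LeWi} T. Leinster and S. Willerton, \emph{On the asymptotic magnitude of subsets of Euclidean space}, Geom. Dedicata \textbf{164} (2013), 287--310.

\bibitem{Meckes13} M. W. Meckes, \emph{Positive definite metric spaces}, Positivity \textbf{17} (2013), 733--757.

\bibitem{Meckes15} M. W. Meckes, \emph{Magnitude, diversity, capacities, and dimensions of metric spaces}, Potential Anal. \textbf{42} (2015), 549--572.

\bibitem{Parzen} E. Parzen, \emph{An approach to time series analysis}, Ann. Math. Statist. \textbf{32} (1961), 951--989.

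\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{WillPot} S. Willerton, \emph{On the magnitude of odd balls via potential functions}, arXiv:1804.02174.

\bibitem{WillHankel} S. Willerton, \emph{The magnitude of odd balls via Hankel determinants of reverse Bessel polynomials}, Discrete Analysis 2020:5, 42 pp.

\end{thebibliography}

\end{document}
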